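# Classification of fluids with two vanishing thermodynamic curvatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple fluid carries two Ruppeiner metrics, one at fixed volume and one at fixed particle number. From a virial calculation checked to finite order, Rodrigo and Vega argued that their curvature scalars $R_V$ and $R_N$ vanish together only for the ideal gas. We solve $R_V=R_N=0$ completely, without an expansion in density. The solutions form four explicit families. Among fluids whose dilute limit is governed by a one-particle energy spectrum, the only non-ideal solution is a lattice gas with one bosonic and one fermionic level per site. The ideal gas is therefore the unique solution whenever the particles have translational motion. For classical particles with many-body forces and a virial expansion, the weaker condition $R_V=R_N$ already excludes all interactions. Finally, we sum the virial series with $R_V=0$ whose existence Rodrigo and Vega conjectured, and find its radius of convergence.

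## I. Introduction

The second derivatives of a thermodynamic potential define a metric on the space of equilibrium states [1,2]. Ruppeiner's metric is the one selected by fluctuation theory, and its curvature scalar has long been read as a measure of interactions [3,4]. The curvature vanishes for the classical ideal gas [2,5] and has opposite signs for the ideal Bose and Fermi gases [6]. Near critical points it appears to grow like the correlation volume $\xi^d$ [3].

Zero curvature, however, does not identify the ideal gas. Åman, Bengtsson, and Pidokrajt showed that homogeneous potentials and entropic substances give flat metrics [7,8]. García-Ariza *et al.* found infinitely many flat closed systems with constant heat capacity [9]. More recently, Liu described nondegenerate flat Hessian metrics in two dimensions through a linear wave equation [10]. A single flatness condition thus leaves arbitrary functions undetermined.

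A fluid offers a second condition, because either the volume or the particle number may be held fixed [11]. Rodrigo and Vega [12] proposed that the two scalars $R_V$ and $R_N$ together single out the ideal gas. They assumed a virial expansion about the monatomic ideal gas, verified their claim through $O(\rho^{13})$, and left a general proof open. They also conjectured that a certain non-ideal virial series makes $R_V$ vanish to all orders. Torres-Arenas *et al.* [13] have since compared the two scalars for several model fluids and traced the curves along which they agree. We know of no earlier classification of the fluids for which both vanish.

In this work we give that classification. We call a fluid *doubly flat* if $R_V=R_N=0$ throughout its state space. The key point is that equality of the two scalars supplies explicit isothermal coordinates, in which the remaining condition can be solved by complex analysis. The result proves the claim of Ref. [12] under much weaker assumptions. It also exhibits the one exception that appears when the one-particle spectrum is left arbitrary.

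The paper is arranged as follows. Section II derives an exact formula for $R_V-R_N$. Section III obtains all doubly flat fluids, selects those with a physical dilute limit, and then turns to the virial expansion. Section IV gives our conclusions. One step of the proof is deferred to the Appendix.

## II. Ruppeiner geometry

We set Boltzmann's constant to one and use the coordinates $\beta=1/T$ and $x=\ln\rho$, where $\rho=N/V$. Let $f(\beta,x)=\beta F/N$, with $F$ the Helmholtz free energy, and define

$$
C=-f_{\beta\beta}=T^2c_v,\qquad M=f_{xx}+f_x=\frac{\partial(\beta P)}{\partial\rho}=\frac1{\rho T\kappa_T}.\tag{1}
$$

Here $c_v$ is the heat capacity per particle and $\kappa_T$ is the isothermal compressibility. By a *fluid* we mean a smooth $f$ with $C,M>0$ on a connected open set $\Omega$ whose isothermal sections are intervals. The set $\Omega$ may be arbitrarily small.

Equality of mixed derivatives gives

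$$
M_{\beta\beta}+C_{xx}+C_x=0.\tag{2}
$$

Conversely, any smooth pair obeying Eq. (2) comes from a free energy. To see this, solve $\tilde f_{xx}+\tilde f_x=M$ along each isotherm, with zero initial data on a smooth curve $x_0(\beta)$ in $\Omega$. By Eq. (2), $\tilde f_{\beta\beta}+C$ has the form $r_0(\beta)+r_1(\beta)/\rho$. It is removed by subtracting second primitives of $r_0$ and $r_1$ in the same combination. The resulting $f$ is unique up to $a_0+a_1\beta+(b_0+b_1\beta)/\rho$, that is, up to adding multiples of $N$ and $V$ to the entropy and the energy.

The two metrics are $T^{-1}(-F_{TT}\,dT^2+F_{XX}\,dX^2)$, with $X=N$ at fixed $V$ and $X=V$ at fixed $N$ [11,12]. In our coordinates,

$$
g_V=Ve^x\,(C\,d\beta^2+M\,dx^2),\qquad g_N=N\,(C\,d\beta^2+M\,dx^2).\tag{3}
$$

They are conformally related, as an elementary consequence of extensivity. We follow the sign convention of Ref. [12], in which $R$ is $-2$ times the Gaussian curvature. With $W=\sqrt{CM}$, the curvature formula for a diagonal metric gives

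$$
\begin{aligned}
NR_N&=\frac1W\left[\partial_\beta\frac{M_\beta}{W}+\partial_x\frac{C_x}{W}\right],\\
NR_V&=\frac1W\left[\partial_\beta\frac{M_\beta}{W}+\partial_x\frac{C_x+C}{W}\right].
\end{aligned}\tag{4}
$$

Both are evaluated at the same state, so that $N=Ve^x$. Subtracting, and using $M\,dx=d(\beta\mu)$ along an isotherm, we obtain

$$
N(R_V-R_N)=\frac1{2M}\,\partial_x\ln\frac CM=\frac T2\left(\frac{\partial\ln(c_v\rho\kappa_T)}{\partial\mu}\right)_T.\tag{5}
$$

In particular, $R_V=R_N$ throughout $\Omega$ if and only if $C=h(\beta)M$ for some positive function $h$.

### A. Example: van der Waals

For the van der Waals fluid, $C=3/(2\beta^2)$ and $M=(1-b\rho)^{-2}-2a\beta\rho$. By Eq. (5), the scalars agree exactly where $M_x=0$. In units of the critical temperature and density, this is the curve

$$
T/T_c=(3-\rho/\rho_c)^3/8 .
$$

It runs from the Boyle temperature at zero density to the critical point, where it enters the unstable region. This is a closed form for the van der Waals "curvature equality curve" of Ref. [13]. For a general fluid, that curve is the locus on which $c_v\rho\kappa_T$ is stationary along isotherms.

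## III. Vanishing thermodynamic curvature

### A. Exact solutions

Given $h(\beta)>0$, introduce a new temperature coordinate $\tau$ and a function $p$ by

$$
d\tau=\sqrt h\,d\beta,\qquad p=\frac{d\ln\sqrt h}{d\tau}=-\frac{d}{d\beta}h^{-1/2}.
$$

**Theorem 1.** *A fluid is doubly flat if and only if $C=h(\beta)M$, where $(h,M)$ belongs to one of the following families and $m>0$ is a constant.*

1. *$M=m$, with $h$ arbitrary.*
2. *$M=m/\rho$, with $h$ arbitrary.*
3. *$p$ is constant and $M=m\rho^ae^{b\tau}$, where $b\neq0$ and $a(a+1)+b(b+p)=0$.*
4. *For constants $\kappa\ne0$, $\lambda\neq0$ and $\rho_*>0$,*

$$
M=m\,(1-2r\cos\theta+r^2)^{-1/(2\kappa)},\qquad r=(\rho/\rho_*)^\kappa,\qquad h=(\theta'/\kappa)^2,\tag{6}
$$

*where $\theta(\beta)\in(0,\pi)$ solves*

$$
\theta'=\lambda(\sin\theta)^{1/\kappa}.\tag{7}
$$

*Every pair $(h,M)$ in this list is realized by a free energy.*

*Proof.* By Eq. (5), a doubly flat fluid has $C=hM$. Then

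$$
g_N=NM(d\tau^2+dx^2),
$$

so $R_N=0$ if and only if $w=\ln M$ is harmonic in $(x,\tau)$. Equation (2) becomes $M_{xx}+M_x+M_{\tau\tau}+pM_\tau=0$. For harmonic $w$, this reads

$$
w_x^2+w_\tau^2+w_x+p(\tau)\,w_\tau=0.\tag{8}
$$

Doubly flat fluids therefore correspond exactly to harmonic solutions of Eq. (8).

The function $\Phi=w_x-iw_\tau$ is holomorphic in $z=x+i\tau$. If $\Phi\equiv0$, we have family 1. Otherwise $K=1+1/\Phi$ is meromorphic. Dividing Eq. (8) by $|\Phi|^2$ gives

$$
\operatorname{Re}K+p(\tau)\operatorname{Im}K=0\tag{9}
$$

wherever $\Phi\ne0$. If $K\equiv0$, then $\Phi=-1$, which is family 2.

In the remaining case, choose a small rectangle on which $K$ is finite and nonzero. There Eq. (9) forces $\operatorname{Im}K\neq0$ and shows that $\arg K$ is independent of $x$. The holomorphic function $d\ln K/dz=\partial_x\ln K$ is thus real, and so it is a real constant $-\kappa$. By the identity theorem,

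$$
K=Ae^{-\kappa z},\qquad A\neq0,
$$

on all of $\Omega$. Hence $\Phi$ has no zeros, Eq. (9) holds everywhere, and $\operatorname{Im}K$ never vanishes.

If $\kappa=0$, then $\Phi=a-ib$ is constant with $b\neq0$. Equation (8) then gives family 3.

If $\kappa\ne0$, write $\zeta=1/K=re^{i\theta}$. Then $r=(\rho/\rho_*)^\kappa$, $\theta=\kappa\tau+\text{const}$, and $\sin\theta\neq0$. Since $\Phi=\zeta/(1-\zeta)$, integration gives

$$
w=-\kappa^{-1}\ln|1-\zeta|+\text{const}.
$$

Equation (9) becomes $p=\cot\theta$, whence $\sqrt h\propto|\sin\theta|^{1/\kappa}$. Also $\theta'=\kappa\sqrt h$. After shifting $\theta$ by a multiple of $2\pi$ and reversing its sign if necessary, we obtain Eqs. (6) and (7).

Conversely, reading these steps backward shows that in each family $w$ is harmonic and satisfies Eq. (8). Equation (2) therefore holds, and the free energy exists by Sec. II. ∎

Family 1 contains the ideal gases, with arbitrary $c_v(T)$. Family 2 is its image under exchange of $N$ and $V$. Family 3 consists of power laws in $\rho$ and $\beta-\beta_0$ when $p\neq0$, and is exponential in $\beta$ when $p=0$. Flatness of a single metric for entropic substances and homogeneous potentials was known [7,8]. We have not found family 4 in the literature.

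### B. Fluids with an ideal dilute limit

We say that a fluid has an *ideal dilute limit* if every isotherm in $\Omega$ extends to zero density and

$$
\lim_{\rho\to0}\,\bigl(f-\ln\rho+1\bigr)=-\ln q(\beta)\tag{10}
$$

for some positive function $q$. The limit is taken at each fixed $\beta$. We assume neither a rate of convergence nor convergence of any derivative. The fluid is an *ideal gas* if $f=\ln\rho-1-\ln q$.

**Theorem 2.** *A fluid with an ideal dilute limit is doubly flat if and only if it is an ideal gas or*

$$
f=\ln\rho-1-\ln q(\beta)+\int_0^\rho\left(\frac1{\rho'}-\frac1\rho\right)\bigl[M(\beta,\rho')-1\bigr]\,d\rho',\tag{11}
$$

*where $M$ belongs to family 4 with $m=1$, $\kappa>0$, and $h=(\ln q)''$.*

*Proof.* Suppose the fluid is doubly flat. In every family, $M\sim m_0(\beta)e^{ax}$ as $x\to-\infty$, for some exponent $a$ and some $m_0>0$. Let $\chi\ge0$ be smooth, with compact support and unit integral. Integration by parts and Eq. (10) give

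$$
\int\chi(x-x_0)M\,dx=\int(\chi''-\chi')(x-x_0)\,f\,dx\longrightarrow1
$$

as $x_0\to-\infty$. Hence $a=0$ and $m_0\equiv1$. This excludes family 2 and family 4 with $\kappa<0$, both of which have $a=-1$. It excludes family 3, where $m_0=me^{b\tau}$ is not constant. In the two remaining cases it fixes $m=1$.

Solving $f_{xx}+f_x=M$ subject to Eq. (10) now gives Eq. (11). In family 1 the integral vanishes. In family 4 the integral and its $\beta$ derivatives are $O(\rho^\kappa)$. Thus $C\to(\ln q)''$ as $\rho\to0$, and $C=hM$ gives $h=(\ln q)''$.

Conversely, define $f$ by Eq. (11). Since Eq. (2) holds both for $C=-f_{\beta\beta}$ and for $hM$, the difference $C-hM$ is annihilated by $\partial_x^2+\partial_x$. It also tends to zero with $\rho$. It therefore vanishes, and Theorem 1 applies. ∎

Equation (6) is the generating function of the Gegenbauer polynomials $G_n^{(1/2\kappa)}$. For $\rho<\rho_*$ the pressure is thus

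$$
\beta P=\rho\sum_{n=0}^\infty\frac{G_n^{(1/2\kappa)}(\cos\theta)}{n\kappa+1}\left(\frac\rho{\rho_*}\right)^{n\kappa}.\tag{12}
$$

For each positive integer $\kappa$, this is a convergent virial expansion of a non-ideal, doubly flat gas that is stable at all densities. A virial expansion alone is therefore not enough to single out the ideal gas. Something must also be known about $q$.

### C. One-particle spectra

In statistical mechanics, $q$ is the partition function of one particle per unit volume,

$$
q(\beta)=\int e^{-\beta\varepsilon}\,d\nu(\varepsilon),\tag{13}
$$

where the density of states $\nu$ is a positive measure on the real line. We impose no condition on $\nu$ except that the integral converges at the temperatures considered.

We first give an example. Take two distinct energies $\varepsilon_F$ and $\varepsilon_B$, with weights $\nu_F,\nu_B>0$, and set

$$
\beta P=\rho_*\ln\frac{1+a_F}{1-a_B},\qquad a_i=\frac{\nu_i}{\rho_*}\,e^{\beta(\mu-\varepsilon_i)},\qquad a_B<1.\tag{14}
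$$

For $\nu_F=\nu_B=\rho_*$, this is the exact pressure of a lattice with $\rho_*$ sites per unit volume, each carrying one fermionic and one bosonic orbital. Other weights multiply the Boltzmann factors by constants. We call Eq. (14) the *Bose–Fermi lattice gas*. It has an ideal dilute limit with $q=\nu_Fe^{-\beta\varepsilon_F}+\nu_Be^{-\beta\varepsilon_B}$.

With $D=(1+a_F)(1-a_B)$, differentiation of Eq. (14) gives

$$
r=\frac\rho{\rho_*}=\frac{a_F+a_B}{D},\qquad M=\frac{D}{1+a_Fa_B}.
$$

Let $\pi_i=a_i/(a_F+a_B)$ be the one-particle Boltzmann probabilities, which depend only on $\beta$. Define $\theta\in(0,\pi)$ by $\cos\theta=\pi_F-\pi_B$. Since $D=1+(a_F-a_B)-a_Fa_B$,

$$
D^2(1-2r\cos\theta+r^2)=(1-a_Fa_B)^2+4a_Fa_B=(1+a_Fa_B)^2 .
$$

Thus $M$ has the form (6) with $\kappa=m=1$. Writing $\Delta=\varepsilon_F-\varepsilon_B$, we also find

$$
\theta'=\tfrac12\Delta\sin\theta,\qquad \theta'^2=\Delta^2\pi_F\pi_B=(\ln q)''.
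$$

By Theorem 2, this gas is doubly flat. Its virial coefficients are given by Legendre polynomials,

$$
B_n=\frac{P_{n-1}(\pi_F-\pi_B)}{n\,\rho_*^{\,n-1}} .
$$

Its departure from ideality comes from quantum statistics. We now show that there are no other examples.

**Theorem 3.** *Let a fluid have an ideal dilute limit with $q$ of the form (13). It is doubly flat if and only if it is an ideal gas or a Bose–Fermi lattice gas. In particular, if the support of $\nu$ has more than two points, then $R_V=R_N=0$ implies $P=\rho T$.*

*Proof.* Suppose the fluid is doubly flat and not ideal. By Theorem 2 and Eq. (7), there are $\kappa,\sigma>0$ such that

$$
h=(\ln q)''=\sigma^2(\sin\theta)^{2/\kappa},\qquad\theta'^2=\kappa^2h .
$$

It follows that $h'^2=4h^3\cot^2\theta$, and so

$$
J:=1+\frac{h'^2}{4h^3}=\frac1{\sin^2\theta}=\left(\frac{\sigma^2}{h}\right)^{\kappa},\qquad \frac{J'}J=-\kappa\frac{h'}h.\tag{15}
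$$

The function $h$ is analytic and not constant. We may therefore expand the last equation and cancel a factor of $h'$, which gives

$$
(1-\kappa)(4h^3+h'^2)=2\,(hh''-h'^2+2h^3).
$$

Let $\delta=\varepsilon-\langle\varepsilon\rangle$, with averages taken in the distribution $q^{-1}e^{-\beta\varepsilon}d\nu$. Then $\langle\delta^2\rangle=h$, $\langle\delta^3\rangle=-h'$, and $\langle\delta^4\rangle=h''+3h^2$. Hence

$$
(1-\kappa)(4h^3+h'^2)=2h\left\langle\left(\delta^2+\frac{h'}h\,\delta-h\right)^2\right\rangle .\tag{16}
$$

Nonnegativity of this average is Pearson's inequality between skewness and kurtosis [14]. It shows that $\kappa\le1$. The Appendix excludes $0<\kappa<1$, and so $\kappa=1$.

The average in Eq. (16) then vanishes, so $\nu$ is supported on the roots of a quadratic. Since $h>0$, there are exactly two levels, with probabilities $\pi_1,\pi_2$ and spacing $\Delta$. For two levels, $h=\Delta^2\pi_1\pi_2$ and $J=1/(4\pi_1\pi_2)$. Equation (15) gives $\cos\theta=\pm(\pi_1-\pi_2)$, with a fixed sign by analyticity. Label the levels so that $\cos\theta=\pi_F-\pi_B$. Then $M$ and $q$ coincide with those of the gas (14), and Eq. (11) shows that the free energies coincide.

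The converse was shown above. ∎

Translational motion in the continuum makes the spectrum continuous. Theorem 3 therefore singles out the ideal gas among all such gases obeying Eq. (10). They may be classical or quantum, relativistic or not, in any dimension, and with any internal structure. The case $q\propto T^{3/2}$ proves the claim of Ref. [12]. If $f$ is real analytic on $\Omega$, it suffices that both scalars vanish on an arbitrarily small open set.

### D. Equal curvatures and the virial expansion

For structureless classical particles, the hypothesis can be weakened further. Let $q\propto\beta^{-c}$, where $c=d/2\ge1/2$. Assume that $f-\ln\rho$ is smooth in $(\beta,\rho)$ up to $\rho=0$, so that its virial expansion may be differentiated term by term. With primes denoting $\beta$ derivatives,

$$
M\sim1+\sum_{n\ge2}nB_n\rho^{n-1},\qquad C\sim\frac c{\beta^2}-\sum_{n\ge2}\frac{B_n''}{n-1}\rho^{n-1}.
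$$

If $R_V=R_N$, then Eq. (5) gives $C=cM/\beta^2$. Every virial coefficient must then obey its own linear equation,

$$
\beta^2B_n''+c\,n(n-1)B_n=0.\tag{17}
$$

The solutions are

$$
B_n=A_n\sqrt\beta\,\cos(\omega_n\ln\beta+\varphi_n),\qquad\omega_n=\sqrt{c\,n(n-1)-\tfrac14}>0.\tag{18}
$$

A Hamiltonian cannot produce this oscillation. Consider temperature-independent, translation-invariant $n$-body potentials $u_n$, $n\geq2$, with values in $(-\infty,\infty]$. We assume that their cluster integrals converge absolutely for all $\beta>0$ and give the virial coefficients.

**Theorem 4.** *Under these assumptions, if $R_V=R_N$ at all small densities over an interval of temperatures, then every $u_n$ vanishes almost everywhere.*

*Proof.* Suppose that $u_2,\dots,u_{n-1}$ vanish almost everywhere, which is no restriction when $n=2$. The activity expansion then gives

$$
B_n(\beta)=\frac{n-1}{n!}\int\bigl(1-e^{-\beta u_n(0,\mathbf r_2,\dots,\mathbf r_n)}\bigr)\,d\mathbf r_2\cdots d\mathbf r_n .
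$$

This function is analytic and concave on $\beta>0$; concavity for $n=2$ was also used in Ref. [12]. By analyticity, Eq. (18) holds for all $\beta>0$. A concave function is positive on at most one interval, so $A_n=0$. Now $B_n''=0$ forces $u_n\in\{0,\infty\}$ almost everywhere, and $B_n=0$ forces $u_n=0$ almost everywhere. Induction on $n$ completes the proof. ∎

The same expansion proves the order-by-order statement of Ref. [12] for every $n$. If $B_2,\dots,B_{n-1}$ vanish, Eqs. (4) and (5) give

$$
\begin{aligned}
NR_N&=\frac1c\left(\beta^2B_n''+n\beta B_n'\right)\rho^{n-1}+O(\rho^n),\\
N(R_V-R_N)&=-\frac1{2c}\left(\beta^2B_n''+c\,n(n-1)B_n\right)\rho^{n-1}+O(\rho^n).
\end{aligned}
$$

The first coefficient vanishes only for linear combinations of $1$ and $\beta^{1-n}$. The second vanishes only for the functions (18). Both vanish on an interval only if $B_n=0$.

### E. A closed form for the series with $R_V=0$

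Let $s>0$ solve $s(s+3)=2c$, so that $s=(\sqrt{21}-3)/2$ in three dimensions. Rodrigo and Vega found coefficients of the form $B_n=\overline B_n(\alpha\beta^s)^{n-1}$, with $\alpha>0$ and $\overline B_2=1$, that cancel $R_V$ for $n\le15$. They left open whether the construction continues to all orders and whether the series converges. Both questions have positive answers.

Put $y=\alpha\rho\beta^s$ and $f=\ln\rho-1+c\ln\beta+\psi(y)$, and let a dot denote $y\,d/dy$. Define

$$
Z=\dot\psi=\beta P/\rho-1,\qquad \eta=M-1=Z+\dot Z .
$$

The heat capacity is

$$
c_v=c+sZ-s^2\dot Z=c+s(s+1)Z-s^2\eta .
$$

We use $\ln\beta$ as the temperature coordinate in Eq. (4), so that $C$ is replaced by $c_v$. Since $s^2\dot M+\dot c_v+c_v=c+s\eta$, the curvature is a total derivative:

$$
NR_V=\frac{y}{\sqrt{c_vM}}\,\frac d{dy}\,\frac{c+s\eta}{\sqrt{c_vM}} .
$$

Fixing the constant at $y=0$, we see that $R_V=0$ is equivalent to $(c+s\eta)^2=c\,c_v(1+\eta)$. Solving for $Z$ gives

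$$
Z=\frac{\eta\,(\tfrac12+\gamma\eta)}{1+\eta},\qquad\gamma=\frac{s+2}{s+3}.\tag{19}
$$

With $\Lambda=2/(s+3)$, the relation $\dot Z=\eta-Z$ becomes

$$
\frac{d\ln y}{d\eta}=\frac{1+4\gamma\eta+2\gamma\eta^2}{\eta(1+\eta)(1+\Lambda\eta)}=\frac1\eta+\frac1{1+\eta}+\frac{s\Lambda}{1+\Lambda\eta}.
$$

The normalization $\eta=2y+O(y^2)$ then yields

$$
2y=\eta(1+\eta)(1+\Lambda\eta)^s.\tag{20}
$$

The right side increases from $0$ to $\infty$ on $\eta\ge0$. Equations (19) and (20) thus define an analytic equation of state with $M>0$, $c_v>0$, and $R_V=0$ at every temperature and density. The derivation is also valid for formal power series, so this is the only series of the stated form.

Since $\eta=\sum_{n\geq2} n\overline B_ny^{n-1}$, Lagrange inversion gives

$$
\overline B_{j+1}=\frac{(-1)^{j-1}2^j}{j(j+1)}\sum_{i=0}^{j-1}\binom{2j-2-i}{j-1}\frac{(sj)_i}{i!}\Lambda^i,\tag{21}
$$

where $(\cdot)_i$ is the rising factorial. The signs alternate at all orders. For $d=3$, evaluating Eq. (21) by hand gives $\overline B_3,\dots,\overline B_7\approx-1.8899,\ 7.2475,\ -36.560,\ 214.28,\ -1381.6$. These match Table I of Ref. [12] to five figures, except that $\overline B_4$ is printed there as $7.24728$.

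To find the radius of convergence, set $t=-\eta$. Equation (20) becomes $t=-2y\,\phi(t)$, with $\phi(t)=(1-t)^{-1}(1-\Lambda t)^{-s}$. This function has nonnegative Taylor coefficients and radius of convergence $1$, and $t\phi'/\phi\to\infty$ as $t\to1$. Under these conditions, the solution of $t=v\phi(t)$ has radius $t_*/\phi(t_*)$ in $v$, where $t_*\in(0,1)$ solves $t\phi'=\phi$ [15, Prop. IV.5]. The radius in $y$ is therefore

$$
y_*=\tfrac12t_*(1-t_*)(1-\Lambda t_*)^s,\qquad t_*=1-\sqrt{\frac{s+1}{2(s+2)}} .
$$

For $d=3$, $y_*\approx0.100$. This explains the roughly tenfold growth per order observed in Ref. [12].

## IV. Conclusions

We have determined every stable one-component fluid with $R_V=R_N=0$. An ideal dilute limit leaves the ideal gases and the Gegenbauer gases of Eq. (12). A one-particle spectrum reduces the latter to the Bose–Fermi lattice gas, and translational motion removes that exception. The uniqueness proposed by Rodrigo and Vega thus holds without a virial expansion, and its range of validity is now known exactly.

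Rodrigo and Vega also suggested that some function of $R_V$ and $R_N$ should measure the correlation volume. We have not established such a relation. Theorem 4 shows that the identical vanishing of the difference $R_V-R_N$ detects the absence of classical interactions, and Eq. (5) expresses this difference through measurable response functions. However, it also vanishes along curves in interacting fluids, so it is not itself a correlation volume. Mixtures, whose state spaces have dimension greater than two, lie outside our method.

## Appendix: Exclusion of $0<\kappa<1$

Suppose that $q$ has the form (13) and that $h=(\ln q)''=\sigma^2(\sin\theta)^{2/\kappa}$, where $\theta$ solves Eq. (7) with $0<\kappa<1$. We derive a contradiction.

First, $q$ is entire. The integral $\int d\theta\,(\sin\theta)^{-1/\kappa}$ diverges at both $0$ and $\pi$, so $\theta$ extends analytically to all real $\beta$ with values in $(0,\pi)$. Hence $\ln q$ extends to a real-analytic function on the whole line, with $0<(\ln q)''\le\sigma^2$. By Landau's theorem, the Laplace transform of a positive measure is singular at any finite endpoint of its interval of convergence [16, Ch. II, Thm. 5b]. (For a two-sided transform, apply the theorem to the restrictions of $\nu$ to the two half-lines.) The integral (13) therefore converges for all real $\beta$ and defines an entire function. For some constant $A$,

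$$
|q(\beta)|\le q(\operatorname{Re}\beta)\le e^{A(1+|\beta|^2)}.
$$

Next, $q$ has a complex zero. Otherwise Hadamard's factorization theorem would make $\ln q$ a polynomial of degree at most two. Then $h$ would be constant, which it is not.

Let $\beta_0$ be a zero of order $n\geq1$, and put $t=\beta-\beta_0$. The functions $h=(q'/q)'$ and $J$ are meromorphic, and the identity $J'/J=-\kappa h'/h$ of Eq. (15) holds throughout the plane. Since $h$ is the derivative of a meromorphic function, it has no residue, and

$$
h=-\frac n{t^2}\bigl(1+O(t^2)\bigr),\qquad J=1+\frac{h'^2}{4h^3}=1-\frac1n+O(t^2).
$$

The order of vanishing of $J$ at $\beta_0$ is thus $0$ if $n>1$, and at least $2$ if $n=1$. Taking residues in $J'/J=-\kappa h'/h$ shows that this order equals $2\kappa$. That is impossible for $0<\kappa<1$. ∎
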